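\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The full range of Strichartz estimates on product spaces]
{On the full range of Strichartz estimates for Schr\"odinger equations
on product spaces $\T^m\times\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $d=m+n$ with $n\ge2$. We prove that on unit time intervals the Schr\"odinger
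group of $\T^m\times\R^n$ satisfies every Strichartz estimate of $\R^d$, up to an
arbitrarily small loss of derivatives. This includes the endpoint estimate
\[
\|e^{it\Delta}f\|_{L^2([0,1];L^{2d/(d-2)}(\T^m\times\R^n))}
\le C_\e\|f\|_{W^{\e,2}(\T^m\times\R^n)} .
\]
The scale invariant estimates at positive regularity hold without loss, and on
$\T\times\R^n$ with $n\ge4$ there is no loss for any admissible pair. The main tool
is a time averaged substitute for the dispersive estimate. For all $m,n\ge1$ we also
obtain spectral cluster, resolvent and mixed norm smoothing estimates with the
Euclidean or conjectured exponents, up to $\e$.
\end{abstract}

\maketitle

\section{Introduction}

Let $u=e^{it\Delta_{\R^d}}f$ be the solution of the free Schr\"odinger equation
\[
i\partial_tu+\Delta_{\R^d}u=0,\qquad u(\cdot,0)=f .
\]
For $2\le q,r\le\infty$ put
\[
\kappa(r)=\frac12-\frac1r,\qquad \sigma(q,r)=d\,\kappa(r)-\frac2q .
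\]
The pair $(q,r)$ is \emph{admissible} if $\sigma(q,r)=0$ and $r<\infty$. For such
pairs one has the Strichartz estimate
\begin{equation}\label{euclid}
\|e^{it\Delta_{\R^d}}f\|_{L^q(\R;L^r(\R^d))}\le C\|f\|_{L^2(\R^d)} .
\end{equation}
For $d\ge3$ the strongest case is the endpoint $(2,r_d)$, $r_d=2d/(d-2)$, due to Keel
and Tao \cite{KT}. All these estimates come from the dispersive inequality
\begin{equation}\label{disp}
\|e^{it\Delta_{\R^d}}\|_{L^{r'}\to L^r}\le C|t|^{-d\kappa(r)} .
\end{equation}

This article concerns the waveguide $\M=\T^m\times\R^n$, where $m,n\ge1$ and $d=m+n$.
Its points are written $(x,y)$, and
\[
U(t)=e^{it\Delta},\qquad \Delta=\Delta_x+\Delta_y .
\]
We abbreviate $L^q([0,1];L^r(\M))$ to $L^q_tL^r$. Solutions refocus in the periodic
variables, so \eqref{disp} is false on $\M$.

The diagonal case $q=r$ is nevertheless well understood. Using the decoupling theorem
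of Bourgain and Demeter \cite{BD}, Barron \cite{B} proved that
\begin{equation}\label{barron}
\|U(t)f\|_{L^r(\M\times[0,1])}\le C\|f\|_{W^{\alpha,2}(\M)},
\qquad r\ge2+\frac4d,\quad\alpha>\sigma(r,r),
\end{equation}
and he removed the loss for $r>2+4/d$. Loss-free estimates at $r=2+4/d$ are in
\cite{TT,BCP} for the cylinder and in the recent preprint \cite{LG} for higher
dimensions. Chen, Guo, Shen and Yan \cite{CGSY} derived sharp $L^p$ smoothing
estimates on $\M$ from \eqref{barron}, and Sun and Tan \cite{ST} have enlarged their
range of $p$.

Interpolating \eqref{barron} with conservation of mass gives the admissible pairs with
$q\ge r$. The other half of the admissible line, $q<r$, is a different problem. On
tori it contains the question of Burq, G\'erard and Tzvetkov about
$L^4_tL^\infty_x(\T)$ and Bourgain's conjecture on eigenfunctions \cite{Bo2}. To our
knowledge both are open; see Quinn \cite{Q} for results on short time intervals.
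Decoupling in mixed norms does not reach this half, because it loses a power as soon as
$r>2+4/d$ (see \cite{DJLM}). On $\M$, the best endpoint bound known to us loses
$\min\{1/2,2/d\}$ derivatives; it follows from the method of \cite{BGT} and from
\eqref{barron}. The mixed norm estimates of Tzvetkov and Visciglia \cite{TV} have no
loss, but they measure the periodic variables in $L^2$.

Our first result shows that two Euclidean directions are enough to recover the whole
Euclidean range, however many periodic directions there are.

\begin{theorem}\label{th1}
Let $2\le q,r\le\infty$. If $n=1$, assume also that $q\ge2+2/(m+1)$. Then for
$N\ge1$ and $\supp\hat f\subset[-N,N]^d$,
\begin{equation}\label{main}
\|U(t)f\|_{L^q_tL^r}\le
\begin{cases}
C N^{\sigma(q,r)}\|f\|_{L^2(\M)}&\text{if }\sigma(q,r)>0,\\
C_\e N^{\e}\|f\|_{L^2(\M)}&\text{if }\sigma(q,r)\le0 .
\end{cases}
\end{equation}
In particular, if $n\ge2$, then
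$\|U(t)f\|_{L^2_tL^{r_d}}\le C_\e\|f\|_{W^{\e,2}(\M)}$ for every $\e>0$.
\end{theorem}

Theorem \ref{th1} is deduced from a transference theorem that has no loss of its own.
For an integer $N\ge1$, let $\Pi_N$ be the projection onto the periodic frequencies
$k\in[-N,N]^m$. Let $A_p(N)$ be the best constant in the \emph{diagonal} estimate on
the torus,
\begin{equation}\label{Ap}
\|e^{it\Delta_x}\Pi_Ng\|_{L^p(\T^m\times[0,1])}\le A_p(N)\|g\|_{L^2(\T^m)} .
\end{equation}
Call an admissible pair \emph{$p$-admissible} if $r\le p$ and $(q,r)\ne(2,p)$.

\begin{theorem}\label{th2}
Let $m,n\ge1$ and $2+4/d<p<\infty$. Let $(q,r)$ and $(\tilde q,\tilde r)$ be
$p$-admissible, and define $\gamma$ by $2/\gamma=n\kappa(r)$. Then, with $C$
independent of $N$,
\begin{gather}
\Big\|\,\|U(t)\Pi_Nf\|_{L^q([j,j+1];L^r(\M))}\Big\|_{\ell^\gamma(j\in\Z)}
\le CA_p(N)\|f\|_{L^2(\M)},\label{global}\\
\Big\|\int_0^tU(t-s)\Pi_NF(s)\,ds\Big\|_{L^q_tL^r}
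\le CA_p(N)^2\|F\|_{L^{\tilde q'}_tL^{\tilde r'}} .\label{retarded}
\end{gather}
\end{theorem}

The norm in \eqref{global} is of the type used by Hani and Pausader \cite{HP} and in
\cite{B,BCP}. For $m=1$, Zygmund's inequality \cite{Z} says that $A_4(N)\le C$, and we
may let $N\to\infty$.

\begin{corollary}\label{cor}
On $\T\times\R^n$ with $n\ge2$, \eqref{global} and \eqref{retarded} hold without
$\Pi_N$ and without $A_p(N)$ for all $4$-admissible pairs. These are all the
admissible pairs if $n\ge4$, and all but the endpoint if $n=3$.
\end{corollary}

Bourgain \cite{Bo} conjectured that $A_p(N)$ is bounded for $p<2+4/m$. Bounds of this
kind have recently been announced; see \cite{LG}, and the works of Deng, Fan, Guo, Guo
and Luo and of Yang quoted by Wei \cite{W}. We do not use them, but Theorem \ref{th2}
turns such a bound into loss-free estimates for the $p$-admissible pairs. Boundedness
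for every $p<2+4/m$ removes the loss for all admissible pairs when $n\ge3$, and for
all but the endpoint when $n=2$.

The closest earlier result is in \cite{LG}. There the loss-free estimate on $\M$ with
$q=r=2+4/d$ is shown to be equivalent to the periodic estimate with the same exponent.
Wave packets also appear in that work. We claim no novelty for $q\ge r$.

The new ingredient here is Proposition \ref{key}. It says that \eqref{disp} survives
on $\M$ for $r\le2+4/m$, up to $N^\e$, after averaging over two separated time
intervals. To prove it we expand in Gaussian wave packets in $y$ and apply \eqref{Ap}
along each packet. We then sum over the packets, using the fact that two points at
different times determine a line. This is the two-ends principle familiar from the
Kakeya problem \cite{Wo}. Once Proposition \ref{key} is available, the scheme of
\cite{KT} applies. The hypothesis $n\ge2$ is exactly the inequality $r_d\le2+4/m$.

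Our second aim is to treat the norms in which time is integrated first. It is shown in
\cite[Proposition 1.3]{CGSY} that the smoothing estimate
\begin{equation}\label{smoothing}
\|U(t)f\|_{L^r(\M;L^q[0,1])}\le C\|f\|_{W^{\alpha,p}(\M)}
\end{equation}
requires $\alpha\ge\sigma(q,r)+n\kappa(p)$. We prove a converse, together with two
spectral estimates. There is no restriction on $n$ here. We set $r_2=\infty$.

\begin{theorem}\label{th3}
Let $m,n\ge1$ and $\e>0$.
\begin{itemize}
\item[(a)] For $E\ge0$,
\[
\|\one_{[E,E+1]}(-\Delta)\|_{L^2(\M)\to L^{r_d}(\M)}\le C_\e(1+E)^\e .
\]
\item[(b)] If $d\ge3$ and $\dist(z,[0,\infty))\ge1$, then
\[
\|(-\Delta-z)^{-1}\|_{L^{r_d'}(\M)\to L^{r_d}(\M)}\le C_\e|z|^\e .
\]
\item[(c)] If $2\le p,q\le r<\infty$ and $\sigma(q,r)\ge0$, then \eqref{smoothing}
holds for all $\alpha>\sigma(q,r)+n\kappa(p)$.
\end{itemize}
\end{theorem}

Part (a) is the waveguide form of the conjecture in \cite{Bo2}. For $m=n=1$ it is due
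to Germain and Rydin Myerson \cite{GM}. Part (b) is the analogue of the uniform Sobolev
inequality of \cite{KRS}; see \cite{BSSY,H} for the corresponding problem on tori. The
case $p=q=r$ of (c) is \cite[Theorem 1.1]{CGSY}.

The next proposition shows that the exponents above cannot be improved.

\begin{proposition}\label{sharp}
\textup{(i)} Suppose that $\|U(t)f\|_{L^q_tL^r}\le CN^s\|f\|_{2}$ whenever $N\ge1$ and
$\supp\hat f\subset[-N,N]^d$. Then $s\ge\max\{0,\sigma(q,r)\}$, and the same estimate
holds on $\T^m$.

\textup{(ii)} The estimate \eqref{global} fails if $2/\gamma>n\kappa(r)$.

\textup{(iii)} If $d\ge3$, $j\in\Z$ and $z=j^2+i\delta$ with $\delta>0$, then the
norm in Theorem \ref{th3}\textup{(b)} is at least $c\,\delta^{-m/d}$.
\end{proposition}

Two things are not proved here. We do not remove the factor $N^\e$ from \eqref{main}
in general. We also do not obtain \eqref{main} for $n=1$ and $q<2+2/(m+1)$. By (i), the
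missing admissible pairs would give $L^q_tL^r_x(\T^m)$ estimates with loss $N^\e$ and
$r>2+4/m$, and we know of no such estimate for $q\ge2$.

Section \ref{s2} collects the facts about the torus that we need. Theorems \ref{th1}
and \ref{th2} are proved in Section \ref{s3}, Theorem \ref{th3} in Section \ref{s4},
and Proposition \ref{sharp} in Section \ref{s5}.

\medskip
\noindent{\bf Notation.}
The constants $C$, $c$, and those implicit in $\lesssim$, depend only on $m$, $n$, the
exponents, and $\e$ when it is present. The conjugate exponent of $r$ is $r'$. For a
time interval $I$ we write $F_I=\one_I(t)F$.

\section{Preliminaries}\label{s2}

We take $\T=\R/2\pi\Z$. Frequencies on $\M$ are written $(k,\xi)\in\Z^m\times\R^n$, so
$U(t)$ is the multiplier $e^{-it(|k|^2+|\xi|^2)}$. Fix an even function
$\chi\in C_c^\infty((-2,2))$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. Let $P_N$
be the multiplier $\prod_i\chi(k_i/N)\prod_j\chi(\xi_j/N)$.

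We use two results of Bourgain and Demeter \cite[Theorems 2.4 and 1.1]{BD}.

\begin{proposition}\label{BD}
\textup{(i)} For $p\ge2+4/m$ we have $A_p(N)\le C_\e N^{\frac m2-\frac{m+2}p+\e}$.

\textup{(ii)} Let $D\ge2$, $2(D+1)/(D-1)\le r<\infty$, $\lambda\ge1$ and
$1\le\rho\le L\lesssim\lambda$. Let $F$ be a function on $\R^D$ whose spectrum lies in
a ball of radius $O(L)$ and within $O(\rho^2/\lambda)$ of the sphere
$|\zeta|=\lambda$. Let $F_\theta$ be its Fourier restrictions to the cubes of a grid of
side $\rho$. Then
\[
\|F\|_r\le C_\e\lambda^\e\Big(\frac L\rho\Big)^{\frac{D-1}2-\frac{D+1}r}
\Big(\sum_\theta\|F_\theta\|_r^2\Big)^{1/2}.
\]
\end{proposition}

Part (ii) is decoupling for the sphere after parabolic rescaling. It remains true for
functions that are periodic in some variables, with norms taken over one period. To
see this, multiply by a widely spread band-limited cutoff in those variables, as in
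\cite[Section 4]{CGSY}.

The first lemma passes from the unit time interval to shorter ones without loss.

\begin{lemma}\label{short}
Let $2\le a<\infty$ and let $I$ be an interval of length $\ell\le1$. Then
\[
\|e^{it\Delta_x}\Pi_Ng\|_{L^a(\T^m\times I)}
\le CA_a(N)\,\ell^{\frac1a-\frac m2\kappa(a)}\|g\|_{L^2(\T^m)} .
\]
\end{lemma}

\begin{proof}
We may assume $g=\Pi_Ng$ and $I=[0,L^{-2}]$, where $L=\lfloor\ell^{-1/2}\rfloor$. For
$h\in\{0,\dots,L-1\}^m$ define $g_h$ by $\hat g_h(\nu)=\hat g(L\nu+h)$. Then
$g_h=\Pi_Ng_h$ and $\sum_h\|g_h\|_2^2=\|g\|_2^2$. Moreover
\[
u:=e^{it\Delta_x}g=\sum_he^{i(h\cdot x-t|h|^2)}w_h,\qquad
w_h(x,t)=(e^{iL^2t\Delta_x}g_h)\big(L(x-2th)\big).
\]
Each $w_h$ is invariant under $x\mapsto x+2\pi j/L$ for $j\in\Z^m$. The
Hausdorff--Young inequality on $(\Z/L\Z)^m$ and H\"older's inequality give
\[
\Big(L^{-m}\sum_{j\bmod L}\big|u(x+\tfrac{2\pi j}L,t)\big|^a\Big)^{1/a}
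\le\Big(\sum_h|w_h|^{a'}\Big)^{1/a'}
\le L^{m\kappa(a)}\Big(\sum_h|w_h|^2\Big)^{1/2}.
\]
Take the $L^a(\T^m\times I)$ norm and apply Minkowski's inequality. By \eqref{Ap},
$\|w_h\|_{L^a(\T^m\times I)}\le L^{-2/a}A_a(N)\|g_h\|_2$, and the lemma follows.
\end{proof}

The second lemma records standard bounds for the periodic kernel. Put
\[
\omega(t)=\sup_{x\in\T}\Big|\sum_{k\in\Z}\chi(k/N)^2e^{i(kx-tk^2)}\Big| .
\]

\begin{lemma}\label{weyl}
If $|t|\le1/N$, then $\omega(t)\lesssim\min\{N,|t|^{-1/2}\}$. If $1/N\le\tau\le1$,
$2\le q<\infty$ and $\mu=\min\{2/q,m/2\}$, then
\begin{equation}\label{weylq}
\|\omega^m\|_{L^{q/2}[\tau,2\tau]}\lesssim\tau^{2/q}N^{m-\mu}\log^2(2N).
\end{equation}
\end{lemma}

\begin{proof}
The first bound follows from Poisson summation; see also \cite{BGT}. Squaring the sum
and summing by parts gives Weyl's inequality
\[
\omega(t)^2\lesssim\sum_{|h|\le4N}\min\{N,|\sin ht|^{-1}\}.
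\]
For $h\ne0$, the integral of the $h$th term over $[\tau,2\tau]$ is
$O((\tau+|h|^{-1})\log(2N))$. Since $N\tau\ge1$, the mean of $\omega^2$ over
$[\tau,2\tau]$ is therefore $O(N\log^2(2N))$. If $mq/2\le2$, then \eqref{weylq} follows
from H\"older's inequality. Otherwise it follows from $\omega\lesssim N$.
\end{proof}

\section{Proofs of Theorems \ref{th1} and \ref{th2}}\label{s3}

Fix $2+4/d<p<\infty$ and write $A=A_p(N)$. Then $A\gtrsim1$, and $A_a(N)\lesssim A$ for
$2\le a\le p$. For simple functions $F,G$ on $\M\times\R$ with supports of finite
measure, define
\[
T(F,G)=\iint\big\langle U(-t)\Pi_NF(t),\,U(-s)\Pi_NG(s)\big\rangle_{L^2(\M)}\,ds\,dt .
\]
The following estimate takes the place of \eqref{disp}.

\begin{proposition}\label{key}
Let $2\le a\le p$. Let $I,J$ be intervals of length $\ell\le1$ with
$\tau=\dist(I,J)\ge\ell$. Then
\begin{equation}\label{keyest}
|T(F_I,G_J)|\le CA^2\,\ell^{\frac2a-m\kappa(a)}\,\tau^{-n\kappa(a)}
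\|F_I\|_{L^{a'}(\M\times\R)}\|G_J\|_{L^{a'}(\M\times\R)} .
\end{equation}
\end{proposition}

\begin{proof}
After a translation in time, $I\cup J\subset[0,3\tau]$. Assume $F=F_I$ and $G=G_J$.
For $v,\xi\in\R^n$ put
\[
\phi(y)=(\pi\tau)^{-n/4}e^{-|y|^2/2\tau},\qquad
\phi_{v,\xi}(y)=e^{i\xi\cdot y}\phi(y-v).
\]
Since $\|\phi\|_2=1$, Plancherel's theorem gives, for $h_1,h_2\in L^2(\R^n)$,
\begin{equation}\label{moyal}
\langle h_1,h_2\rangle=(2\pi)^{-n}\iint\langle h_1,\phi_{v,\xi}\rangle
\overline{\langle h_2,\phi_{v,\xi}\rangle}\,dv\,d\xi .
\end{equation}
The function $\phi^t=|e^{it\Delta_y}\phi|$ is an $L^2$-normalized Gaussian of width
$(\tau+4t^2/\tau)^{1/2}$. Together with Galilean invariance, this gives
\begin{equation}\label{tube}
|e^{it\Delta_y}\phi_{v,\xi}(y)|=\phi^t(y-v-2t\xi),\qquad
\|\phi^t\|_1\lesssim\tau^{n/4}\quad(0\le t\le3\tau).
\end{equation}

\emph{Step 1: the estimate along one packet.} Define
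\[
F^{v,\xi}(x,t)=\int_{\R^n}F(x,y,t)\,\overline{e^{it\Delta_y}\phi_{v,\xi}(y)}\,dy ,
\]
and define $G^{v,\xi}$ in the same way. Applying \eqref{moyal} in the variable $y$, we
find that $(2\pi)^nT(F,G)$ equals
\[
\iint\Big\langle\int_Ie^{-it\Delta_x}\Pi_NF^{v,\xi}(t)\,dt,\
\int_Je^{-is\Delta_x}\Pi_NG^{v,\xi}(s)\,ds\Big\rangle_{L^2(\T^m)}dv\,d\xi .
\]
Use the Cauchy--Schwarz inequality in $L^2(\T^m)$, followed by the dual form of Lemma
\ref{short}. This gives
\begin{equation}\label{step1}
|T(F,G)|\lesssim A^2\ell^{\frac2a-m\kappa(a)}\,S_{a'}(F,G),
\end{equation}
where
\[
S_b(F,G)=\iint\|F^{v,\xi}\|_{L^b(\T^m\times I)}\|G^{v,\xi}\|_{L^b(\T^m\times J)}
\,dv\,d\xi .
\]

\emph{Step 2: summation over the packets.} We claim that
\begin{equation}\label{step2}
S_b(F,G)\lesssim\tau^{-n(\frac1b-\frac12)}\|F\|_b\|G\|_b,\qquad1\le b\le2 .
\end{equation}
By \eqref{moyal} and the unitarity of $e^{it\Delta_y}$,
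\[
\iint|F^{v,\xi}(x,t)|^2\,dv\,d\xi=(2\pi)^n\|F(x,\cdot,t)\|_2^2 .
\]
So the case $b=2$ follows from the Cauchy--Schwarz inequality in $(v,\xi)$.

For $b=1$, \eqref{tube} and Fubini's theorem bound $S_1(F,G)$ by $\|F\|_1\|G\|_1$ times
the supremum, over $t\in I$, $s\in J$ and $y,y'\in\R^n$, of
\[
\iint\phi^t(y-v-2t\xi)\,\phi^s(y'-v-2s\xi)\,dv\,d\xi
=\frac{\|\phi^t\|_1\|\phi^s\|_1}{(2|t-s|)^n}\lesssim\tau^{-n/2}.
\]
Here we changed variables to $(v+2t\xi,v+2s\xi)$ and used $|t-s|\ge\tau$. This proves
the case $b=1$.

Finally, $S_b(F,G)$ is the norm of the function $F^{v,\xi}(x,t)\,G^{v,\xi}(x',s)$ in
\[
Y_b=L^1\big(\R^{2n}_{v,\xi};\,L^b(\T^m\times I\times\T^m\times J)\big),
\]
and this function depends bilinearly on $(F,G)$. The spaces $Y_b$ form a complex
interpolation scale. Hence \eqref{step2} follows by bilinear interpolation
\cite[Theorems 4.4.1 and 5.1.2]{BL}.

Since $1/a'-1/2=\kappa(a)$, the estimates \eqref{step1} and \eqref{step2} give
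\eqref{keyest}.
\end{proof}

\begin{remark}\rm
Step 2 uses no property of the torus. It therefore applies to the product of $\R^n$
with any measure space that carries a unitary group.
\end{remark}

\begin{proof}[Proof of Theorem \ref{th2}]
We follow the scheme of \cite{KT}. Up to a null set, the triangle $\{0\le s<t\le1\}$ is
the disjoint union of its Whitney squares $I\times J$. Here $I$ and $J$ are dyadic
intervals of the same length $\ell=2^{-j}$, they satisfy
$\ell\le\dist(I,J)\le2\ell$, and each interval occurs in $O(1)$ squares. Let
\[
T_j(F,G)=\sum_{|I|=2^{-j}}T(F_I,G_J),
\]
the sum being over these squares. We shall prove that, for $p$-admissible pairs with
$q<r$,
\begin{equation}\label{sumj}
\sum_j|T_j(F,G)|\lesssim A^2\|F\|_{L^{q'}_tL^{r'}}\|G\|_{L^{q'}_tL^{r'}} .
\end{equation}
By duality, \eqref{sumj} implies \eqref{retarded} with $(\tilde q,\tilde r)=(q,r)$.
For $F$ supported in $\M\times[0,1]$ we have
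$T(F,F)=2\operatorname{Re}\sum_jT_j(F,F)$. So \eqref{sumj} also implies
\begin{equation}\label{local}
\|U(t)\Pi_Nf\|_{L^q_tL^r}\lesssim A\|f\|_2 .
\end{equation}

\emph{Step 1: $2<q<r\le p$.} Let $M$ be the Hardy--Littlewood maximal operator in time.
Put
\[
\Phi=\big(M(\|F(\cdot)\|_{r'}^{r'})\big)^{1/r'},\qquad
\Psi=\big(M(\|G(\cdot)\|_{r'}^{r'})\big)^{1/r'} .
\]
Then $\|F_I\|_{r'}\lesssim\ell^{1/r'}\inf_I\Phi$, and similarly for $G$. Since
$d\kappa(r)=2/q$, Proposition \ref{key} with $a=r$ gives, for each Whitney square,
\[
|T(F_I,G_J)|\lesssim A^2\ell^{2-\frac2q}\inf_I\Phi\,\inf_J\Psi
\lesssim A^2\iint_{I\times J}\frac{\Phi(t)\Psi(s)}{|t-s|^{2/q}}\,ds\,dt .
\]
Sum over the squares. As $0<2/q<1$, the Hardy--Littlewood--Sobolev inequality bounds
the result by $CA^2\|\Phi\|_{q'}\|\Psi\|_{q'}$. As $q'>r'$, the maximal theorem now
gives \eqref{sumj}.

Pairs of this kind exist because $p>2+4/d$. Interpolation with the trivial pair
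$(\infty,2)$ then proves \eqref{local} for every $p$-admissible pair with $q>2$.

\emph{Step 2: $q=2$ and $r=r_d<p$.} Put
$\beta(a,b)=1-\frac d2(\kappa(a)+\kappa(b))$. We claim that
\begin{equation}\label{ab}
|T_j(F,G)|\lesssim A^22^{-j\beta(a,b)}\|F\|_{L^2_tL^{a'}}\|G\|_{L^2_tL^{b'}}
\end{equation}
for all $(1/a,1/b)$ near $(1/r,1/r)$. By the Cauchy--Schwarz inequality, it is enough
to prove this with $T_j(F,G)$ replaced by a single term $T(F_I,G_J)$.

For $a=b=p$, use Proposition \ref{key} and the inequality
$\|F_I\|_{p'}\le\ell^{\kappa(p)}\|F_I\|_{L^2_tL^{p'}}$. Next let $2\le a<r$ and $b=2$,
and let $(q_a,a)$ be admissible, so that $q_a>2$. The dual of \eqref{local} and
H\"older's inequality give
\[
|T(F_I,G_J)|\lesssim A\|F_I\|_{L^{q_a'}_tL^{a'}}\|G_J\|_{L^1_tL^2}
\le A\,\ell^{1-\frac1{q_a}}\|F_I\|_{L^2_tL^{a'}}\|G_J\|_{L^2_tL^2}.
\]
This is the required bound, because $1-1/q_a=\beta(a,2)$. The case $a=2$, $2\le b<r$ is
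symmetric. Since $2<r<p$, the convex hull of the points $(1/a,1/b)$ just treated
contains a neighborhood of $(1/r,1/r)$. Complex interpolation proves the claim.

Take $1/a_0=1/r+\eta$ and $1/a_1=1/r-2\eta$ with $\eta>0$ small. Put
$X_i=L^2_tL^{a_i'}$, and let $\ell^\infty_\beta$ be the sequence space with norm
$\sup_j2^{j\beta}|c_j|$. By \eqref{ab}, the bilinear map
$(F,G)\mapsto(T_j(F,\overline G))_j$ has norm $O(A^2)$ as a map
\[
X_0\times X_0\to\ell^\infty_{d\eta},\qquad
X_0\times X_1\to\ell^\infty_{-d\eta/2},\qquad
X_1\times X_0\to\ell^\infty_{-d\eta/2}.
\]
By the real interpolation lemma \cite[Lemma 6.1]{KT}, it has norm $O(A^2)$ as a map
\[
(X_0,X_1)_{\frac13,2}\times(X_0,X_1)_{\frac13,2}\to
(\ell^\infty_{d\eta},\ell^\infty_{-d\eta/2})_{\frac23,1}=\ell^1 .
\]
Finally $(X_0,X_1)_{1/3,2}=L^2_tL^{r',2}$, which contains $L^2_tL^{r'}$ because
$r'\le2$. This proves \eqref{sumj} at the endpoint.

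\emph{Step 3: the remaining assertions.} If one of the two pairs in \eqref{retarded} is
$(\infty,2)$, that estimate follows from \eqref{local}, Minkowski's inequality and
duality. For two equal pairs with $q<r$ it was proved above. All other cases follow
from these by interpolation.

It suffices to prove \eqref{global} for $q<r$, again by interpolation with
$(\infty,2)$. Let $I_j=[j,j+1]$ and $c_j=\|F\|_{L^{q'}(I_j;L^{r'})}$. Then
\[
|T(F_{I_i},F_{I_j})|\lesssim A^2(1+|i-j|)^{-2/\gamma}c_ic_j .
\]
For $|i-j|\le1$ this follows from the dual of \eqref{local}. For $|i-j|\ge2$ it follows
from Proposition \ref{key} with $a=r$ and $\ell=1$, since $q'>r'$. Now
$2/\gamma=2n/(dq)$ lies in $(0,1)$. The discrete Hardy--Littlewood--Sobolev inequality
therefore gives $T(F,F)\lesssim A^2\|(c_j)\|_{\ell^{\gamma'}}^2$, which is the dual form
of \eqref{global}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
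We may assume that $N$ is an integer. The case $q=\infty$ is Bernstein's inequality, so
let $q<\infty$. Define $r_0$ by $\sigma(q,r_0)=0$. The hypothesis on $q$ says that
$\kappa(r_0)=2/(dq)\le1/(m+2)$, that is, $r_0\le2+4/m$. Apply Theorem \ref{th2} with $p$
slightly larger than $2+4/m$, and use Proposition \ref{BD}(i). This proves \eqref{main}
for $r=r_0$. The case $r<r_0$ follows by interpolation with conservation of mass.

It remains to treat $r>r_0$ without loss. We must show that the operator
\[
\mathcal TF(t)=\int_0^1U(t-s)P_N^2F(s)\,ds
\]
has norm $O(N^{2\sigma(q,r)})$ from $L^{q'}_tL^{r'}$ to $L^q_tL^r$. Write
$\mathcal T=\mathcal T_0+\mathcal T_1$, where $\mathcal T_0$ is the contribution of
$|t-s|\le1/N$. The kernel of $U(t)P_N^2$ is bounded by
$C\omega(t)^m\min\{N,|t|^{-1/2}\}^n$. By Lemma \ref{weyl} and interpolation with $L^2$,
\[
\|U(t)P_N^2\|_{L^{r'}\to L^r}\lesssim\min\{N^2,|t|^{-1}\}^{d\kappa(r)},
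\qquad|t|\le1/N .
\]
By Young's inequality in time, the norm of $\mathcal T_0$ is $O(N^{2\sigma(q,r)})$ for
$r>r_0$ and $O(\log(2N))$ for $r=r_0$. Combined with the case already proved, this
shows that $\mathcal T_1$ has norm $O(N^\e)$ for $r=r_0$.

For $r=\infty$, Young's inequality and \eqref{weylq} bound the norm of $\mathcal T_1$ by
\[
C\big\|\omega(t)^mt^{-n/2}\big\|_{L^{q/2}[1/N,1]}
\lesssim N^{m-\mu}\big(1+N^{\frac n2-\frac2q}\big)\log^3(2N).
\]
This is $O(N^{d-4/q-c})$ for some $c>0$, provided that
\[
2/q<n\qquad\text{and}\qquad4/q<n+m/2 .
\]
Both conditions are clear for $n\ge2$. For $n=1$ they follow from
$2/q\le(m+1)/(m+2)$.

Since $d-4/q=2\sigma(q,\infty)$, interpolation between $r_0$ and $\infty$ bounds the norm
of $\mathcal T_1$ by $CN^{2\sigma(q,r)-c\theta+\e}$, where $\theta=1-r_0/r>0$. Choosing
$\e<c\theta$ proves \eqref{main}. The last assertion of the theorem follows by summing
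over dyadic frequencies.
\end{proof}

\section{Proof of Theorem \ref{th3}}\label{s4}

\begin{proof}[Proof of \textup{(a)}]
Write $r=r_d$ and $E=\lambda^2$. By Bernstein's inequality we may assume
$\lambda\ge1$. Let $\hat f$ be supported where $E\le|k|^2+|\xi|^2\le E+1$.

Suppose first that $n\ge2$. For $0\le\rho\le1$ we have
$|\int_0^1e^{-it\rho}\,dt|\ge1/2$. Hence $f=\int_0^1e^{itE}U(t)g\,dt$ for some $g$ with
the same spectrum and $\|g\|_2\le2\|f\|_2$. By Theorem \ref{th1},
\[
\|f\|_r\le\|U(t)g\|_{L^2_tL^r}\lesssim\lambda^\e\|f\|_2 .
\]

If $m=n=1$, the support of $\hat f$ has measure at most
\[
C\sum_{|k|\le\lambda+1}(1+|E-k^2|)^{-1/2}\lesssim1 ,
\]
and so $\|f\|_\infty\lesssim\|f\|_2$.

There remains the case $n=1$, $m\ge2$, in which $r=2(m+1)/(m-1)$. At the cost of a
logarithm, we may assume that $L\le1+|\xi|\le2L$ on the support of $\hat f$, where
$1\le L\lesssim\lambda$. Then $||k|-\lambda|\lesssim L^2/\lambda$. For each fixed $y$,
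apply Proposition \ref{BD}(ii) to the whole sphere in $\R^m$, with $\rho=L$. The
exponent $\frac{m-1}2-\frac{m+1}r$ vanishes. Minkowski's inequality in $y$ gives
\[
\|f\|_r\lesssim\lambda^\e\Big(\sum_B\|f_B\|_r^2\Big)^{1/2},
\]
where $f_B$ is the part of $f$ with $k$ in a cube $B$ of side $L$.

The spectrum of $f_B$ lies in a ball of radius $O(L)$, and within $O(1/\lambda)$ of the
sphere of radius $\lambda$ in $\R^{m+1}$. Apply Proposition \ref{BD}(ii) again, now
with $D=m+1$ and $\rho=1$. Since $\frac m2-\frac{m+2}r=\frac1{m+1}$,
\[
\|f_B\|_r\lesssim\lambda^\e L^{\frac1{m+1}}
\Big(\sum_\theta\|f_{B,\theta}\|_r^2\Big)^{1/2}.
\]
A unit cube $\theta$ contains $O(1)$ values of $k$. For each of them, $\xi$ is confined
to a set of measure $O(1/L)$. As $\kappa(r)=1/(m+1)$, the Hausdorff--Young inequality
gives $\|f_{B,\theta}\|_r\lesssim L^{-1/(m+1)}\|f_{B,\theta}\|_2$. The powers of $L$
cancel, and orthogonality completes the proof.
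\end{proof}

\begin{proof}[Proof of \textup{(b)}]
Let $Q_j=\one_{[j,j+1)}(-\Delta)$. For $0\le j\le2|z|$, part (a) and its dual give
\[
\|Q_j(-\Delta-z)^{-1}Q_j\|_{L^{r_d'}\to L^{r_d}}
\lesssim\frac{|z|^\e}{1+|j-\operatorname{Re}z|}.
\]
The sum over these $j$ is $O(|z|^{2\e})$. On the rest of the spectrum,
$|\rho-z|^{-1}\lesssim(1+\rho)^{-1}$. That part of the resolvent is thus bounded from
$W^{-1,2}(\M)$ to $W^{1,2}(\M)$, uniformly in $z$. The Sobolev embedding
$W^{1,2}(\M)\subset L^{r_d}(\M)$ finishes the proof.
\end{proof}

\begin{proof}[Proof of \textup{(c)}]
Write $\sigma=\sigma(q,r)$. We first show that
\begin{equation}\label{reverse}
\|U(t)P_Nf\|_{L^r(\M;L^q[0,1])}\lesssim N^{\sigma+\e}\|f\|_2 .
\end{equation}
For $q\ge2+4/d$ this follows from Theorem \ref{th1} and Minkowski's inequality, because
$q\le r$.

Next consider $(q,r)=(2,r_d)$. Choose a Schwartz function $\psi$ on $\R$ with
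$|\psi|\ge1$ on $[0,1]$ and $\hat\psi$ compactly supported. Plancherel's theorem in
time, Minkowski's inequality and part (a) give
\begin{align*}
\|\psi(t)U(t)P_Nf\|_{L^{r_d}(\M;L^2(\R))}^2
&\lesssim\int_\R\|\hat\psi(\rho-\Delta)P_Nf\|_{r_d}^2\,d\rho\\
&\lesssim N^\e\int_\R\|\hat\psi(\rho-\Delta)P_Nf\|_2^2\,d\rho
\lesssim N^\e\|f\|_2^2 .
\end{align*}
Interpolation with the pair $q=r=2+4/d$ proves \eqref{reverse} when $\sigma=0$ and
$q\le2+4/d$. Larger values of $r$ follow from Bernstein's inequality for functions with
values in $L^q[0,1]$.

We now localize in $y$, following Rogers \cite{Ro} and \cite[Section 3]{CGSY}. Tile
$\R^n$ by cubes $B_\nu$ of side $N$, indexed by $\nu\in\Z^n$, and put
$f_\nu=f\one_{B_\nu}(y)$. For $0\le t\le1$ and $|y|\ge CN$, integration by parts in
$\xi$ bounds the kernel of $U(t)P_N$ by $C_KN^d(N|y|)^{-K}$ for every $K$. Use this
bound when $|\nu-\nu'|$ is large, and \eqref{reverse} otherwise. We get
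\[
\|U(t)P_Nf_\nu\|_{L^r(\T^m\times B_{\nu'};L^q[0,1])}
\lesssim N^{\sigma+\e}(1+|\nu-\nu'|)^{-n-1}\|f_\nu\|_2 .
\]
Young's inequality on $\Z^n$, the inclusion $\ell^p\subset\ell^r$ and H\"older's
inequality now give
\[
\|U(t)P_Nf\|_{L^r(\M;L^q[0,1])}
\lesssim N^{\sigma+\e}\Big(\sum_\nu\|f_\nu\|_2^p\Big)^{1/p}
\lesssim N^{\sigma+n\kappa(p)+\e}\|f\|_p .
\]
The Littlewood--Paley piece of $f$ at frequency $N$ has $L^p$ norm
$O(N^{-\alpha}\|f\|_{W^{\alpha,p}})$. Summing over dyadic $N$ proves \eqref{smoothing}.
\end{proof}

\section{Sharpness: Proof of Proposition \ref{sharp}}\label{s5}

Fix a nonzero Schwartz function $\varphi$ on $\R^n$ with
$\supp\hat\varphi\subset[-1,1]^n$. By continuity in $t$,
$\|e^{it\Delta_y}\varphi\|_r\ge c$ for $0\le t\le1$.

For (i), let $\hat f$ be the indicator function of $[-N,N]^d$. Then
$\|f\|_2\lesssim N^{d/2}$, while $|U(t)f|\gtrsim N^d$ for $|x|,|y|\le c/N$ and
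$0\le t\le c/N^2$. This forces $s\ge\sigma(q,r)$. A fixed nonzero $f$ forces $s\ge0$.
The estimate on $\T^m$ is obtained by taking $f(x,y)=g(x)\varphi(y)$.

For (ii), take $f(x,y)=\varphi(\delta y)$ with $\delta$ small. Then
$\|f\|_2\lesssim\delta^{-n/2}$, and $\|U(t)f\|_r\gtrsim\delta^{-n/r}$ for
$0\le t\le\delta^{-2}$. So \eqref{global} implies
$\delta^{-2/\gamma-n/r}\lesssim\delta^{-n/2}$. Letting $\delta\to0$ gives
$2/\gamma\le n\kappa(r)$.

For (iii), take $f(x,y)=e^{ijx_1}\varphi(\delta^{1/2}y)$. Then
\[
(-\Delta-z)^{-1}f(x,y)
=\delta^{-1}e^{ijx_1}\big((-\Delta_y-i)^{-1}\varphi\big)(\delta^{1/2}y).
\]
The ratio of the $L^{r_d}$ norm of this function to $\|f\|_{r_d'}$ is
$c\,\delta^{-1+n\kappa(r_d)}=c\,\delta^{-m/d}$. \qed

\end{document}
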